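\documentclass[showkeys,pra,tightenlines,12pt]{revtex4-1}

\usepackage{amsmath,amssymb}

\def\tr{\textrm{Tr}}
\def\diag{\textrm{diag}}
\def\ket#1{\vert #1 \rangle}
\def\ketbra#1#2{\vert #1 \rangle \langle #2 \vert}
\newtheorem{result}{Result}

\begin{document}

\title{Optimal performance and error modeling of Deutsch's algorithm under amplitude damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The errors of Deutsch's algorithm on the IBM Q computer ibmqx4 have been described by Generalized
Amplitude Damping (GAD) and a conditional misalignment. In this article we improve that model and determine
how far damping can be corrected. With the damping placed in the readout, a model with fewer parameters
raises the worst fidelity with the published data from $0.9976$ to $0.9996$. When zero-temperature damping
$\gamma$ acts in the oracle, we prove that the least error probability with $N$ calls is
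$[\gamma/(4-3\gamma)]^N$ up to a constant factor. Earlier bounds left a gap of up to a factor of two in the
exponent. The optimum needs one qubit of memory between calls, and every parallel strategy is exponentially
worse. The result extends to a misaligned oracle phase and, for $\gamma\le1/2$, to the Deutsch-Jozsa problem.
At finite temperature we give bounds on the exponent that differ by less than $4\%$ at the published GAD
parameters.
\end{abstract}

\maketitle

\section{Introduction}

Quantum computing goes back to the proposals of Feynman and Deutsch \cite{Feynman,Deutsch}. Its simplest
example is Deutsch's algorithm (DA), later generalized with Jozsa \cite{DJ}, which decides with one call to an
oracle whether a function is constant or balanced. Because the circuit is so short, it is a convenient test
of the processors now available through the internet.

These processors are noisy, and one would like to know both what the noise is and how much of it can be
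undone. Buksman, Fonseca de Oliveira and Allende \cite{Buksman} ran DA on ibmqx4. They fitted the output
states with Generalized Amplitude Damping (GAD) and a misalignment (MA) conditioned on the answer, and left
the correction of the errors for the future. Later studies of DA treat dephasing and gate errors in fixed
circuits \cite{Strzalka,Lider}. Detector tomography has shown that readout noise is large on ibmqx4
\cite{Chen,Maciejewski}.

The best possible correction of a noisy oracle is a problem of channel discrimination. Independent probes
reach the quantum Chernoff exponent \cite{Audenaert}. For adaptive strategies, bounds of fidelity type
\cite{YuZhou,Huang} fix the exponent only within a factor of two, and the bound of Ji \emph{et al.} \cite{Ji}
is infinite for our oracle at zero temperature. Exact exponents are known for teleportation-covariant and
classical-quantum channels \cite{Pirandola,Salek}, but amplitude damping belongs to neither class. It is also
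known that feedback can improve the exponent \cite{Salek}, and which pairs of channels have exponentially
decaying error \cite{Vence}. Adaptive protocols for a finite number of calls have been optimized numerically
\cite{Sieniawski}.

In this article we first show that most of the misalignment found in \cite{Buksman} is accounted for by
damping in the readout, and we obtain a better fit with fewer parameters. We then find the optimal error
probability, up to a constant factor, when zero-temperature damping acts in the oracle. To our knowledge its
exponent had not been determined before. We also prove that parallel strategies cannot reach it, and we treat
finite temperature and the Deutsch-Jozsa problem. No new experiments or simulations are reported. All numbers
are evaluations of the formulas given below.

\section{Quantum computing overview}

\subsection{States}

A qubit state is $\rho=(I+xX+yY+zZ)/2$, with Bloch vector $\mathbf r=(x,y,z)$. As in \cite{Buksman}, the
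fidelity is $F=\tr\vert\sqrt\rho\sqrt{\rho'}\vert$. For qubits,
\begin{equation}
2F^2=1+\mathbf r\cdot\mathbf r'+\sqrt{(1-\vert\mathbf r\vert^2)(1-\vert\mathbf r'\vert^2)} .
\label{eq_fid}
\end{equation}
The angle $\arccos F$ satisfies the triangle inequality \cite{NC}.

We will use unnormalized vectors, whose squared norms are probabilities. Two families of vectors with the
same matrix of inner products (Gram matrix) are related by an isometry. A pair $\psi_0,\psi_1$ has
\emph{type} $(m,d)$ if $\Vert\psi_0\Vert^2=\Vert\psi_1\Vert^2=m$ and $\langle\psi_0\vert\psi_1\rangle=d$.
Such a pair exists exactly when $\vert d\vert\le m$, and it fits in one qubit. The phase of $\psi_1$ is
unobservable, so $d$ can always be replaced by $\vert d\vert$.

\subsection{Evolution of states}

Let a box apply one of two equally likely channels $\mathcal O_b$, $b=0,1$, with Kraus operators $K^b_j$. A
\emph{strategy} calls the box $N$ times, performs arbitrary noiseless operations on the probe and a memory
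between the calls, and finally guesses $b$. We write $P_N$ for the infimum of the average error probability.
A strategy is \emph{parallel} if all the calls act at once on one input state, which may be entangled. The
infimum over these is $P_N^{\rm par}$. The \emph{error exponent} is the rate $-N^{-1}\ln P_N$ for large $N$.

By keeping every discarded system in the memory, the operations can be taken to be isometries $V_i$. The final
state is then $\sum_h\ketbra{\psi_{b,h}}{\psi_{b,h}}$, where $h=(j_1,\dots,j_N)$ is a \emph{history} and
\begin{equation}
\psi_{b,h}=K^b_{j_N}V_N\cdots K^b_{j_1}V_1\psi .
\end{equation}
For histories of any length we put $w_{b,h}=\Vert\psi_{b,h}\Vert^2$ and
$d_h=\langle\psi_{0,h}\vert\psi_{1,h}\rangle$. For the empty history all three numbers equal $1$.

\subsection{Measurements}

Consider two vectors with inner product $d$ whose squared norms add up to $S$. By Helstrom's formula
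\cite{Helstrom}, their least possible contribution $e$ to the average error satisfies
\begin{equation}
\frac{\vert d\vert^2}{2S}\le e=\frac{S-\sqrt{S^2-4\vert d\vert^2}}{4}\le\frac{\vert d\vert^2}{S}.
\label{eq_hel}
\end{equation}
Summing over histories and using the Cauchy-Schwarz inequality, the error $P$ of any strategy obeys
\begin{equation}
P\ \ge\ \sum_h\frac{\vert d_h\vert^2}{2(w_{0,h}+w_{1,h})}\ \ge\
\frac{\left\vert\sum_hY_hd_h\right\vert^2}{2\sum_h\vert Y_h\vert^2(w_{0,h}+w_{1,h})}
\label{eq_CS}
\end{equation}
for any numbers $Y_h$. In the other direction, $N$ copies of $\rho_0$ or $\rho_1$ can be distinguished with
error at most \cite{Audenaert}
\begin{equation}
\tfrac12\,Q^N,\qquad Q=\tr\sqrt{\rho_0}\sqrt{\rho_1}.
\label{eq_QCB}
\end{equation}

\section{Modeling quantum errors}

\subsection{Generalized Amplitude Damping error (GAD)}

The GAD channel $\mathcal A$ has a strength $0<\gamma<1$ and a thermal parameter $1/2\le p\le1$. Zero
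temperature is $p=1$. With $c=\sqrt{1-\gamma}$, its Kraus operators are \cite{NC}
\begin{equation}
\begin{aligned}
E_0&=\sqrt p\;\diag(1,c), & E_1&=\sqrt{p\gamma}\;\ketbra01,\\
E_2&=\sqrt{1-p}\;\diag(c,1), & E_3&=\sqrt{(1-p)\gamma}\;\ketbra10 .
\end{aligned}
\end{equation}
It flips the input $\ket0$ with probability $e_0=(1-p)\gamma$ and the input $\ket1$ with probability
$e_1=p\gamma$. It multiplies the off-diagonal entries by $c$. We will write
\begin{equation}
a_x=1-e_x,\qquad k=(1-\gamma)/\gamma ,
\end{equation}
and we note that $a_0a_1=c^2+e_0e_1$.

\subsection{Systematic errors}

A known unitary error before or after the box, if it does not depend on $b$, can be undone and does not change
$P_N$. We also allow an error that depends on the answer. The gate $Z$ applied by a balanced oracle may be
replaced by
\begin{equation}
U=\diag(1,\zeta),\qquad\zeta=e^{i\theta},\qquad\vert\theta-\pi\vert\le2\pi/3,
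\label{eq_U}
\end{equation}
with $\theta$ known. The aligned case is $\theta=\pi$. We put $s=\sin(\theta/2)$, so that $s\ge1/2$.

\subsection{Readout errors}

In tomography each Bloch component is rotated onto the $Z$ axis and then measured. A GAD error acting
\emph{after} this rotation is an asymmetric readout error. It affects the three components in the same way, so
the reconstructed vector is
\begin{equation}
\mathbf r_{\rm rec}=(1-\gamma)\,\mathbf r+\gamma(2p-1)\,(1,1,1).
\label{eq_read}
\end{equation}
A state on the $Z$ axis therefore appears tilted even when no gate is misaligned. That readout errors bias
tomography is well known \cite{Chen,Maciejewski}.

\section{Error analysis on Deutsch's algorithm}

\subsection{Deutsch's algorithm}

Let $f:\{0,1\}\to\{0,1\}$ and $b=f(0)\oplus f(1)$. With the second qubit in the state
$(\ket0-\ket1)/\sqrt2$, the oracle acts on the first qubit as $Z^b$, up to a global sign. Placed between two
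Hadamard gates, it turns $\ket0$ into $\ket b$. We use the oracle in this phase form \cite{Collins}. Its noisy
version is
\begin{equation}
\mathcal O_b(\rho)=\mathcal A\left(U^b\rho\,U^{-b}\right).
\label{eq_oracle}
\end{equation}
Since $\mathcal A$ commutes with phase rotations, Eq.~(\ref{eq_oracle}) covers damping before, during or after
the phase is applied.

\subsection{Modeling the IBM Q data}

Table~\ref{Tab_1} gives the Bloch vectors of the four density matrices published in \cite{Buksman}. The
GAD+MA model of that work has six effective parameters: $\gamma=0.1947$, $p=0.7761$, and two angles for each
of its two conditional gates. Its prediction depends on $f$ only through $b$.

This last property limits the quality of any fit. By Eq.~(\ref{eq_fid}) the two balanced states have mutual
fidelity $0.99553$. By the triangle inequality, any single state has fidelity at most
\begin{equation}
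\cos\left(\tfrac12\arccos0.99553\right)<0.9989
\label{eq_ceiling}
\end{equation}
with one of them.

The data suggest a different model. All eight transverse components are positive, and their mean is $0.109$.
With the published $\gamma$ and $p$, Eq.~(\ref{eq_read}) predicts the shift $\gamma(2p-1)=0.1075$.

\emph{Model I} is Eq.~(\ref{eq_read}) applied to the ideal outputs $(0,0,\pm1)$, with the published $\gamma$
and $p$ and no MA gates. Its worst fidelity is already higher than that of GAD+MA.

\emph{Model II} adds one coherent error for the $Cnot$ gate. The oracle $f_{NOT}$ can be written as a $Cnot$
conjugated by $X$ on the control. The first $X$ fixes the input state, and the second becomes $Z$ after the
final Hadamard gate. A $Cnot$ error then gives opposite transverse components for $f_{Id}$ and $f_{NOT}$. We
adopt this sign rule as part of the model and take
\begin{equation}
\mathbf r_{0}=\mathbf r_{1}=(0,0,1),\qquad
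\mathbf r_{Id},\,\mathbf r_{NOT}=\left(\mp x_0,\mp y_0,-\sqrt{1-x_0^2-y_0^2}\right),
\end{equation}
followed by Eq.~(\ref{eq_read}). The four parameters are
\begin{equation}
e_0=0.05,\qquad e_1=0.16,\qquad x_0=0.10,\qquad y_0=0.05 .
\end{equation}
The predictions are $(0.11,0.11,0.90)$ for the constant functions, $(0.031,0.0705,-0.675)$ for $f_{Id}$ and
$(0.189,0.1495,-0.675)$ for $f_{NOT}$.

\begin{table}[ht]
\caption{\label{Tab_1}Published states and their fidelity with each error model. The number of parameters is
given in parentheses.}
\footnotesize
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}llccc}
\hline
Function&Measured Bloch vector&GAD+MA \cite{Buksman} (6)&Model I (2)&Model II (4)\\
\hline
$f_0$&$(0.0924,\,0.1328,\,0.8982)$&0.9999&0.9998&0.9999\\
$f_{Id}$&$(0.0540,\,0.0320,\,-0.7006)$&0.9976&0.9989&0.9996\\
$f_{NOT}$&$(0.2158,\,0.1152,\,-0.6504)$&0.9996&0.9982&0.9996\\
$f_1$&$(0.1020,\,0.1290,\,0.8990)$&0.9999&0.9998&0.9999\\
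\hline
\end{tabular*}
\end{table}

Model II reduces the worst infidelity by a factor of six and passes the limit (\ref{eq_ceiling}). Its residuals
reach $0.04$, against a shot noise of about $0.01$, so it is not a complete description of the machine.

A readout error can be suppressed by copying the answer onto several qubits before measuring \cite{Hicks}.
This does not help against damping inside the oracle call, to which we now turn.

\subsection{Limits of the performance}

Define
\begin{equation}
R=1+4ks^2,\qquad\textrm{so that}\quad R=\frac{4-3\gamma}{\gamma}\quad\textrm{for }\theta=\pi .
\end{equation}

\begin{result}\label{R_main}
At zero temperature there is a constant $C$, depending only on $\gamma$ and $\theta$, such that for all $N$
\begin{equation}
\tfrac14R^{-N}\le P_N\le C\,R^{-N}.
\label{eq_main}
\end{equation}
The upper bound is reached with one qubit and a classical record kept between calls. For $\theta=\pi$ and
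$\gamma\le1/2$ one can take $C=3R$.
\end{result}

We prove the lower bound here, for every $p$, and the upper bound in the next subsection. As Kraus operators
we take $K^b_0=E_0U^b$, $K_1^b=E_1$, $K^b_2=E_2U^b$ and $K_3^b=E_3$. This is allowed because $E_1U$ and $E_3U$
differ from $E_1$ and $E_3$ only by phases. For real $z\ge1$ choose
\begin{equation}
y_0=\frac1p,\qquad y_1=\frac{z-(1-\gamma)\zeta}{p\gamma},\qquad y_2=y_3=0 .
\end{equation}
Multiplying the matrices gives, for both values of $b$,
\begin{equation}
\sum_jy_j\,K_j^{0\dagger}K_j^1=\diag(1,z),\qquad
\sum_j\vert y_j\vert^2K_j^{b\dagger}K_j^b=\frac1p\,\diag\left(1,H(z)\right),
\label{eq_two}
\end{equation}
where
\begin{equation}
H(z)=1-\gamma+\frac{\vert z-(1-\gamma)\zeta\vert^2}{\gamma}=z^2+k\vert z-\zeta\vert^2 .
\end{equation}
In particular $H(1)=R$.

Take $z=1$ and $Y_h=y_{j_1}\cdots y_{j_N}$. The isometries preserve inner products, so Eq.~(\ref{eq_two})
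gives, at every call,
\begin{equation}
\sum_jy_j\,d_{hj}=d_h,\qquad\sum_j\vert y_j\vert^2w_{b,hj}\le\frac Rp\,w_{b,h}.
\end{equation}
By induction, $\sum_hY_hd_h=1$ and $\sum_h\vert Y_h\vert^2w_{b,h}\le(R/p)^N$. Equation~(\ref{eq_CS}) now gives
\begin{equation}
P_N\ge\tfrac14\,(p/R)^N ,
\label{eq_low}
\end{equation}
which for $p=1$ is the lower bound in (\ref{eq_main}).

The idea of expanding the identity in the products $K^{0\dagger}_iK^1_j$ comes from \cite{Duan,YuZhou}. The
bound of Yu and Zhou uses the largest coefficient. For $p=1$ and $\theta=\pi$ it gives
$\frac14[\gamma/(2-\gamma)]^{2N}$, as does the channel fidelity. The improvement in (\ref{eq_low}) comes from
weighting each coefficient by the probability of its Kraus operator.

\subsection{The optimal strategy}\label{S_strategy}

Let $p=1$. After each classical record, the memory will hold a pair $\psi_0,\psi_1$ of some type $(m,d)$ with
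$d\ge0$. We start from the type $(1,1)$.

\emph{One call.} Split $m=m_0+m_1$ and $d=d_0+d_1$, with complex $d_x$ such that $\vert d_x\vert\le m_x$. Take
pairs $\phi_{0,x},\phi_{1,x}$ of type $(m_x,d_x)$. The map
\begin{equation}
\psi_b\ \mapsto\ \ket{00}\,\phi_{b,0}+\ket{11}\,\phi_{b,1}
\end{equation}
preserves the Gram matrix, so it is an isometry that does not depend on $b$. We call the oracle on the first
qubit and measure the parity of the first two. The even outcome leaves
$\ket{00}\phi_{b,0}+c\,\zeta^b\ket{11}\phi_{b,1}$, and the odd outcome leaves $\sqrt\gamma\,\ket{01}\phi_{b,1}$.
The new types are
\begin{equation}
\textrm{even: }\left(m_0+(1-\gamma)m_1,\ d_0+(1-\gamma)\zeta d_1\right),\qquad
\textrm{odd: }\left(\gamma m_1,\ \gamma d_1\right).
\label{eq_step}
\end{equation}
The resulting pair is stored again in one qubit. Splitting a Gram matrix among the queries is the method of
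Barnum, Saks and Szegedy \cite{BSS}. Flagging a decay with a copy of the probe is familiar from metrology
\cite{DDM}.

By Eq.~(\ref{eq_hel}), a final measurement has error at most $\frac12\sum d^2/m$, summed over the records. We
will make this sum small with two kinds of steps. Put
\begin{equation}
A=1-(1-\gamma)\zeta,\qquad D=4(1-\gamma)s^2 .
\end{equation}
Then $D\ge1-\gamma$, because $s\ge1/2$, and
\begin{equation}
\vert A\vert^2=\gamma^2+D,\qquad\gamma R=\gamma+D\ge1,\qquad R=1-\gamma+\vert A\vert^2/\gamma .
\label{eq_A}
\end{equation}

\emph{The strong step.} Here almost all the probability is sent through the state $\ket1$, while the overlap
is split in a fixed proportion. Let $\tau=A^*/(\gamma R)$. Then
$\vert\tau\vert^2=(\gamma^2+D)/(\gamma+D)^2$, which is less than $1$ because $2\gamma+D>1$. Define
\begin{equation}
\Lambda=\frac{\vert1-\tau\vert}{1-\vert\tau\vert}\ge1,\qquad M=m-\Lambda d,\qquad\Phi=\frac{d^2}{M}.
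\end{equation}
When $M>0$, choose
\begin{equation}
d_0=(1-\tau)d,\qquad d_1=\tau d,\qquad m_0=\vert1-\tau\vert d,\qquad m_1=m-m_0 .
\end{equation}
This is a valid splitting, since $m_1=M+\Lambda\vert\tau\vert d\ge\vert d_1\vert$.

After the odd outcome the overlap is $\gamma\vert\tau\vert d$, so $M_{\rm odd}=\gamma M$. After the even
outcome the overlap is $(1-\tau A)d=(1-\gamma)d/R$, by Eq.~(\ref{eq_A}), and the probability is at least
$(1-\gamma)m$. Hence $M_{\rm even}\ge(1-\gamma)M$. Both new values of $M$ are positive, so the step can be
repeated, and
\begin{equation}
\Phi_{\rm even}+\Phi_{\rm odd}\le\left(\frac{1-\gamma}{R^2}+\frac{\vert A\vert^2}{\gamma R^2}\right)\Phi
=\frac\Phi R .
\label{eq_contract}
\end{equation}
Since $d^2/m\le\Phi$, a pair followed by $i$ strong steps contributes at most $\Phi R^{-i}$ to $\sum d^2/m$.

\emph{The weak step.} The initial pair has $M\le0$, so it must first be prepared. Let $u=1/(2\gamma R)\le1/2$
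and choose $(m_1,d_1)=u\,(m,d)$. The odd outcome multiplies both $m$ and $d$ by $1/(2R)$. The even outcome
does not increase $m$, and it multiplies the ratio $d/m$ by
\begin{equation}
\vartheta=\frac{\vert1-u+(1-\gamma)u\zeta\vert}{1-u+(1-\gamma)u}<1 .
\end{equation}

\emph{The complete strategy.} Fix $L\ge1$ with $\Lambda\vartheta^L<1$. We apply weak steps until $L$ even
outcomes have occurred, and strong steps afterwards.

There are $\binom{i-1}{L-1}$ records in which the change occurs after call $i$. Each has $m\le(2R)^{L-i}$ and
$\Phi=C_0m$, where $C_0=\vartheta^{2L}/(1-\Lambda\vartheta^L)$. Each record in which the change never occurs
contributes at most its probability $m$. Therefore
\begin{equation}
\begin{aligned}
\sum\frac{d^2}{m}&\le C_0\sum_{i=L}^N\binom{i-1}{L-1}(2R)^{L-i}R^{i-N}
+\sum_{j=0}^{L-1}\binom Nj(2R)^{j-N}\\
&\le\left[C_0(2R)^L+(2R)^{L-1}\right]R^{-N}.
\end{aligned}
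\label{eq_sum}
\end{equation}
We used $\sum_{i\ge L}\binom{i-1}{L-1}2^{L-i}=2^L$ and $\sum_j\binom Nj\le2^N$. This proves the upper bound in
(\ref{eq_main}), with $C$ equal to half the bracket.

For $\theta=\pi$ we have $\tau=(2-\gamma)/(4-3\gamma)$, so $\Lambda=1$ and we can take $L=1$. Also
$\vartheta=(6-5\gamma)/(8-7\gamma)$. If $\gamma\le1/2$, then $\vartheta\le7/9$, $C_0\le49/18$ and $R\ge5$. Thus
$C=C_0R+1/2\le3R$, and Result~\ref{R_main} is proved.

In this last case the two bounds differ by the factor $12R<R^3$. They fix the least number of calls needed for
any prescribed error to within three.

\subsection{Parallel strategies}

\begin{result}\label{R_par}
For every $p$ and $N$,
\begin{equation}
P^{\rm par}_N\ge\frac14\left(\frac p{R_{\rm par}}\right)^N,\qquad
R_{\rm par}=\sqrt{R^2-\frac{(R-1)^2(R-k)}{R}}<R .
\label{eq_par}
\end{equation}
\end{result}

To prove it, let $\psi$ be the purified input of a parallel strategy with error $P$, and define
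\begin{equation}
\Gamma(z)=\langle\psi\vert\,\diag(1,z)^{\otimes N}\otimes I\,\vert\psi\rangle .
\end{equation}
This is a polynomial of degree at most $N$, with nonnegative coefficients and $\Gamma(1)=1$. Taking tensor
powers in Eq.~(\ref{eq_two}) and using Eq.~(\ref{eq_CS}), we get for every $z\ge1$
\begin{equation}
P\ge\frac{p^N\,\Gamma(z)^2}{4\,\Gamma(H(z))}.
\end{equation}
The choice $z=1$ gives $P\ge p^N/(4\Gamma(R))$. For $z=R$ we use $\Gamma(H(R))\le(H(R)/R)^N\Gamma(R)$, and
obtain $P\ge p^N\Gamma(R)(R/H(R))^N/4$. The product of the two inequalities is
$P^2\ge p^{2N}(R/H(R))^N/16$.

Finally, $\vert R-\zeta\vert^2=(R-1)^2+4Rs^2$ and $4ks^2=R-1$ give
\begin{equation}
H(R)=R^3-(R-1)^2(R-k).
\end{equation}
Hence $H(R)/R=R_{\rm par}^2$. This is less than $R^2$ because $R-k=1+k(4s^2-1)>0$, and
Result~\ref{R_par} follows.

For $p=1$, $\theta=\pi$ and small $\gamma$, the bound is nearly attained. The choice
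$m_1=d_1=1/(2-\gamma)$ in Eq.~(\ref{eq_step}) makes the even overlap vanish. Independent probes of this kind
have error $\frac12[\gamma/(2-\gamma)]^N$, and both $(2-\gamma)/\gamma$ and $R_{\rm par}$ behave as $2/\gamma$.

\subsection{Finite temperature}

The zero-temperature exponent is stable. Fix a block of $N_0$ calls of the strategy of
Section~\ref{S_strategy}. At $p=1$ its output states have $Q=\sum d^2/m\le2CR^{-N_0}$, and $Q$ is continuous
in $p$. Repeating the block, using Eq.~(\ref{eq_QCB}) and taking $N_0$ large, we reach any exponent below
$\ln R$ when $p$ is close enough to $1$. With Eqs.~(\ref{eq_low}) and (\ref{eq_par}), this shows that the
optimal exponent tends to $\ln R$ as $p\to1$. It also shows that parallel strategies remain exponentially worse
for $p$ near $1$.

Further from $p=1$ we use a different choice of Kraus operators.

\begin{result}\label{R_T}
Let $\theta=\pi$, $p<1$ and $\kappa=\sqrt{e_0e_1}$. Choose any real $y$, any $0<\chi\le1$, and any angles with
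$\cos(\varphi_0+\varphi_1)=c/\sqrt{a_0a_1}$. Define
\begin{align}
R_-&=\frac{2-\gamma+2\kappa}{\gamma+2\kappa},\\
R_+&=\max_{x=0,1}\left[\frac{(1-y\,a_x\sin2\varphi_x)^2}{e_x}
+y^2a_x\left(\chi\cos^2\varphi_x+\frac{\sin^2\varphi_x}{\chi}\right)\right].
\label{eq_Rplus}
\end{align}
Then $R_+^{-N}e^{-O(N^{1/3})}\le P_N\le\frac12R_-^{-N}$.
\end{result}

For the upper bound we probe with halves of $(\ket{00}+\ket{11})/\sqrt2$. The two outputs agree in the odd
parity block. Their even blocks are
\begin{equation}
\omega_\pm=\frac12\left[\begin{array}{cc}a_0&\pm c\\ \pm c&a_1\end{array}\right],\qquad
\sqrt{\omega_\pm}=\frac{\omega_\pm+\kappa I/2}{\sqrt{1-\gamma/2+\kappa}} .
\end{equation}
Hence $Q=1-c^2/(1-\gamma/2+\kappa)=1/R_-$, and Eq.~(\ref{eq_QCB}) applies.

For the lower bound, let $\alpha$ and $\beta$ be the diagonal matrices with entries $\sqrt{a_x}\cos\varphi_x$
and $\sqrt{a_x}\sin\varphi_x$. Then $\alpha_x^2+\beta_x^2=a_x$ and $\alpha_0\alpha_1-\beta_0\beta_1=c$. So, along
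with $E_1$ and $E_3$, we may use the Kraus operators
\begin{equation}
K_+^0=\alpha,\qquad K_-^0=Z\beta,\qquad K_+^1=\beta,\qquad K_-^1=Z\alpha .
\end{equation}
Give $K_\pm$ the coefficient $y_\pm=y$. Give the operator that flips the input $x$ the coefficient
$(1-ya_x\sin2\varphi_x)/e_x$. Let $\nu_\pm=\pm1$, and let $\nu_j=0$ for the two flips. Then
\begin{equation}
\sum_jy_jK_j^{0\dagger}K_j^1=I,\qquad
\sum_jy_j^2\,\chi^{(-1)^b\nu_j}K_j^{b\dagger}K_j^b\le R_+I,
\label{eq_chi}
\end{equation}
and moreover $K_+^{0\dagger}K_+^1=K_-^{0\dagger}K_-^1=\alpha\beta$.

It remains to remove the powers of $\chi$. Let $\nu(h)$ be the sum of the $\nu_j$ along $h$, and let $\ell(h)$
be the number of letters $\pm$ in $h$. For an integer $T\ge2$ put $\lambda=\cos(\pi/2T)$ and
$v(\nu)=\cos(\pi\nu/2T)$. Define
\begin{equation}
Y_h=\lambda^{-\ell(h)}\,v(\nu(h))\prod_iy_{j_i}
\end{equation}
if every initial segment of $h$ has $\vert\nu\vert<T$, and $Y_h=0$ otherwise.

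We have $d_{h+}=d_{h-}$, $v(\nu+1)+v(\nu-1)=2\lambda v(\nu)$ and $v(\pm T)=0$. With the first relation in
(\ref{eq_chi}), these give $\sum_jY_{hj}d_{hj}=Y_hd_h$. Therefore $\sum_hY_hd_h=1$. Whenever $Y_h\ne0$ we have
$1\le\chi^{-T}\chi^{\pm\nu(h)}$, so the second relation gives
\begin{equation}
\sum_hY_h^2w_{b,h}\le\lambda^{-2N}\chi^{-T}R_+^N .
\end{equation}
By Eq.~(\ref{eq_CS}), $P_N\ge\frac14\lambda^{2N}\chi^TR_+^{-N}$. Taking $T$ of order $N^{1/3}$ proves
Result~\ref{R_T}.

At $p=1/2$ the two bounds meet. Indeed, $\varphi_0=\varphi_1\in(0,\pi/4)$, $\chi=\tan\varphi_0$ and
$y=1/\gamma$ give $R_+=R_-=1/\gamma$, in agreement with \cite{Pirandola}.

As an intermediate example, take the values $\gamma=0.1947$ and $p=0.7761$ of \cite{Buksman}, for which
$\varphi_0+\varphi_1=0.090197$. With $\varphi_0=0.0685$, $y=5.4$ and $\chi=0.057$, the two terms in the maximum
(\ref{eq_Rplus}) are $5.866$ and $5.862$. Since $R_-=5.511$, the optimal exponent lies between $1.706$ and
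$1.770$.

\subsection{The Deutsch-Jozsa algorithm}

Now let $f:\{0,1\}^n\to\{0,1\}$. The oracle is $\ket x\mapsto(-1)^{f(x)}\ket x$, followed by independent
zero-temperature damping of the $n$ qubits.

\begin{result}\label{R_DJ}
Let $\gamma\le1/2$ and $R=(4-3\gamma)/\gamma$. The least worst-case error for deciding with $N$ calls whether
$f$ is constant or balanced lies between $\frac14R^{-N}$ and $C'R^{-N}$, where $C'$ depends only on $n$ and
$\gamma$. The upper bound holds even for identifying an arbitrary $f$ up to complement.
\end{result}

The lower bound follows from Result~\ref{R_main} by considering only $f=0$ and $f=x_1$.

For the upper bound we identify strings with subsets, and write $\mathbf1$ for the string of ones. Let
$\mathcal F$ be the set of functions with $f(\mathbf1)=0$. The memory now holds vectors $\psi_f$,
$f\in\mathcal F$, with a real Gram matrix $G$ of constant diagonal $m$. Put $d=\max_{f\ne g}\vert G_{fg}\vert$.

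As before, we may split $G=\sum_xG^x$ into positive semidefinite matrices and query the string $x$ with the
part $G^x$. Comparing the output with a copy of $x$ reveals the set $J$ of qubits that decayed. The new Gram
matrix is
\begin{equation}
G^{(J)}_{fg}=\sum_{x\supseteq J}\pi(J\vert x)\,(-1)^{f(x)+g(x)}G^x_{fg},\qquad
\pi(J\vert x)=\gamma^{\vert J\vert}(1-\gamma)^{\vert x\vert-\vert J\vert}.
\label{eq_GJ}
\end{equation}
We abbreviate $\pi_J=\pi(J\vert\mathbf1)$.

\emph{The strong step.} For each unordered pair $f\ne g$, choose a minimal set $S$ such that $f$ and $g$ differ
at the complement of $S$. Then $l=\vert S\vert\ge1$. On the subcube of strings that equal $1$ outside $S$, the
two functions differ only where $x\cap S=\emptyset$. Define
\begin{equation}
y_J=1-2(-k)^{\vert J\cap S\vert},\qquad R_l=1+4k^l .
\end{equation}
The identities $1-\gamma-\gamma k=0$ and $1-\gamma+\gamma k^2=k$ give, for $x$ in the subcube,
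\begin{equation}
\sum_{J\subseteq x}\pi(J\vert x)\,y_J=(-1)^{f(x)+g(x)},\qquad\sum_J\pi_Jy_J^2=R_l .
\label{eq_yJ}
\end{equation}
Since $k\ge1$, we have $R_l\ge R$ and $\vert y_J\vert\le1+2k^l\le\frac35R_l$.

There are real numbers $\tau^{fg}_x$, supported on the subcube, such that
\begin{equation}
\sum_{x\supseteq J}\pi(J\vert x)(-1)^{f(x)+g(x)}\tau^{fg}_x=\frac{\pi_Jy_J}{R_l}\qquad\textrm{for all }J .
\end{equation}
Indeed, the qubits outside $S$ give the same factor on both sides, and the remaining system is triangular with
nonzero diagonal. Multiplying by $y_J$, summing over $J$ and using (\ref{eq_yJ}), we find
$\sum_x\tau^{fg}_x=1$.

Let $B=\vert\mathcal F\vert\max\vert\tau^{fg}_x\vert$, with the maximum over all pairs and strings, and put
\begin{equation}
\Lambda=\tfrac52\,2^nB,\qquad M=m-\Lambda d,\qquad\Phi=\frac1M\sum_{f\ne g}G_{fg}^2 .
\end{equation}
When $M>0$, take $G^x_{fg}=\tau_x^{fg}G_{fg}$ off the diagonal. On the diagonal take $Bd$ for $x\ne\mathbf1$,
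and $m-(2^n-1)Bd$ for $x=\mathbf1$. These matrices add up to $G$. They are diagonally dominant, hence positive
semidefinite.

By Eq.~(\ref{eq_GJ}), the outcome $J$ leaves off-diagonal entries $G_{fg}\pi_Jy_J/R_l$ and a diagonal of at
least $\pi_J(m-2^nBd)$. Therefore
\begin{equation}
M_J\ge\pi_J\left(m-2^nBd-\tfrac35\Lambda d\right)=\pi_JM,\qquad\sum_J\Phi_J\le\frac\Phi R,
\end{equation}
where the second inequality uses (\ref{eq_yJ}) and $R_l\ge R$. This replaces Eq.~(\ref{eq_contract}).

\emph{The weak step.} Take $G^x=u_xG$, where the $u_x$ are positive, add up to $1$, and give the all-zero
string the weight $1-1/(2R)$. The outcomes $J\ne\emptyset$ have total conditional probability at most $1/(2R)$
and do not increase $d/m$. The outcome $J=\emptyset$ multiplies $d/m$ by at most a fixed $\vartheta<1$, because
no $f+g$ with $f\ne g$ is constant. The count in Eq.~(\ref{eq_sum}) then applies, with $J=\emptyset$ as the even
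outcome and with $C_0$ multiplied by $\vert\mathcal F\vert^2$.

\emph{The measurement.} We finish with the square-root measurement, which identifies $f$ with probability
$[(\sqrt G)_{ff}]^2$ in a given record \cite{Hausladen}. The inequality $\sqrt t\ge(3t-t^2)/2$, applied to the
matrix $G/m$, bounds the error for $f$ in that record by $\sum_{g\ne f}G_{fg}^2/m$. This is at most $\Phi$ in
the records with $M>0$, and in the others the error is at most $m$. Result~\ref{R_DJ} follows.

\section{Results and Conclusions}

We have revised the error model of Deutsch's algorithm on ibmqx4. Damping in the readout accounts for most of
the apparent misalignment. With one further coherent error, four parameters give fidelities of $0.9996$ or more
to four decimals, which no model depending only on the answer can do.

For zero-temperature damping in the oracle, we have determined the optimal error probability up to a constant
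factor. Table~\ref{Tab_2} compares it with other methods. Its first row follows from the single-run error
$(1-c)/2$. For weak damping, the optimal strategy more than doubles the exponent of a majority vote. It also
gains a factor close to two per call over every parallel strategy.

\begin{table}[ht]
\caption{\label{Tab_2}Base $\mathcal B$ of the decay $\mathcal B^{-N}$ of the error probability, for $p=1$ and
$\theta=\pi$.}
\footnotesize
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}lccc}
\hline
Method&$\mathcal B$&$\gamma\to0$&$\gamma=0.1$\\
\hline
Repeated DA with majority vote&$\gamma^{-1/2}$&$\gamma^{-1/2}$&$3.16$\\
Independent probes with a parity check&$(2-\gamma)/\gamma$&$2/\gamma$&$19$\\
Limit for parallel strategies (Result~\ref{R_par})&$R_{\rm par}$&$2/\gamma$&$19.7$\\
Optimal strategy (Result~\ref{R_main})&$(4-3\gamma)/\gamma$&$4/\gamma$&$37$\\
Earlier limit for all strategies \cite{YuZhou,Huang}&$(2-\gamma)^2/\gamma^2$&$4/\gamma^2$&$361$\\
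\hline
\end{tabular*}
\end{table}

The number $4k$ in $R=1+4k\sin^2(\theta/2)$ is the asymptotic quantum Fisher information per call for
estimating a phase under the same noise. In that problem parallel strategies are asymptotically optimal
\cite{ZhouJiang,Kurdzialek}. Result~\ref{R_par} shows that this fails when two well separated phases must be
told apart.

These performance results assume that the oracle is used in phase form and that all other operations are
noiseless, so they are not predictions for ibmqx4. We have not optimized the dependence of $C'$ on $n$. The
exact exponent remains open for $1/2<p<1$ and for phases outside the range (\ref{eq_U}).

\end{document}
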